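\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\GL}{\widetilde{\rm Gl}{}^+(2,\mathbb{R})}
\newcommand{\NS}{{\rm NS}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kf}{\mathcal{F}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kp}{\mathcal{P}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\ks}{\mathcal{S}}
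\newcommand{\kv}{\mathcal{V}}
\newcommand{\kz}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[Recovering a stability condition]{Recovering a stability condition from its stable spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex projective K3 surface. We show that a stability condition on $\Db(X)$ with the support property is determined, up to the action of $\GL$, by the set of its stable spherical objects. Neither the stability function nor the phases need to be known. If the stability function is known, two suitable spherical objects suffice, and one never does. We also prove that spherical objects compute the distance between two slicings exactly.
\end{abstract}
\maketitle

Let $X$ be a complex projective K3 surface and let $\ks$ be the collection of spherical objects in its bounded derived category $\Db(X)$, that is, of all $A$ with $\Ext^*(A,A)\simeq H^*(S^2,\CC)$. We write $\Stab(X)$ for the space of locally finite numerical stability conditions $\sigma=(\kp,Z)$ on $\Db(X)$ and $\Sigma$ for the connected component constructed by Bridgeland in \cite{BK3}.

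Huybrechts proved in \cite{Hu} that two stability conditions $\sigma=(\kp,Z)$ and $\sigma'=(\kp',Z')$ are equal under the following four assumptions: both lie in $\Sigma$, they have the same stability function, they have the same stable spherical objects, and they assign the same phases to these objects. Building on this, Kikuta, Koseki and Ouchi \cite{KKO} showed that the masses of all spherical objects determine a point of $\Sigma/\CC$. In both results numerical information is part of the input.

We show that the set of stable spherical objects is enough, and that one only needs one inclusion, in an arbitrarily small range of phases. Let
$$\Sigma^*:=\bigcup\Phi(\Sigma)\subset\Stab(X),$$
where $\Phi$ runs through all autoequivalences of $\Db(X)$. By a recent theorem of Ouchi \cite[Thm.\ 1.3]{Ou}, this is the set of all stability conditions with the support property. Our proofs use only the definition of $\Sigma^*$. The main result is the following (see Theorem \ref{thm:orbit}).

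\begin{thm}\label{thmA}
Let $\sigma\in\Sigma^*$, let $\sigma'\in\Stab(X)$ be arbitrary, and let $I\subset\RR$ be a non-empty open interval. Then
$$\sigma'\in\sigma\cdot\GL$$
if and only if every $\sigma$-stable spherical object with $\sigma$-phase in $I$ is $\sigma'$-stable.
\end{thm}

The conclusion is optimal, since $\GL$ does not change the stable objects. Nor can one restrict to finitely many objects, because stability is an open condition and the orbits have positive codimension. This changes if one keeps the assumption $Z=Z'$ of \cite{Hu}. In that case we determine the exact number of objects that have to be tested (see Theorem \ref{thm:two} and Remark \ref{rem:one}).

\begin{thm}\label{thmB}
For every $\sigma=(\kp,Z)\in\Sigma^*$ there exist two $\sigma$-stable spherical objects $A,B$ such that $\sigma$ is the only point of $\Stab(X)$ with stability function $Z$ for which $A$ and $B$ are semistable of the given phases. No single spherical object has this property.
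\end{thm}

The space $\Stab(X)$ carries the generalized metric $d=\max\{f(\kp,\kp'),|Z-Z'|\}$, where $f$ compares the maximal and minimal phases of all objects. Allowing only spherical objects gives $f_\ks\leq f$ and the spherical metric $d_\ks\leq d$ of \cite[Sect.\ 4]{Hu}. It is shown there that $d$ and $d_\ks$ induce the same topology on $\Sigma$. In fact they are equal (see Corollary \ref{cor:metric}).

\begin{thm}\label{thmC}
For all $\sigma,\sigma'\in\Sigma^*$ one has $f_\ks(\kp,\kp')=f(\kp,\kp')$.
\end{thm}

So the embedding of $(\Sigma,d)$ into the space $\Stab(\ks)$ introduced in \cite{Hu} is isometric. We do not determine its image, and we do not treat pairs of stability conditions that both fail the support property.

The approach differs from that of \cite{Hu}, which is based on the point sheaves $k(x)$. The common source of the three theorems is that the Mukai vectors of the stable spherical objects accumulate at every isotropic direction, however special $\sigma$ may be.

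\medskip

The paper is organized as follows. Section \ref{sect:prelim} fixes the notation and states the known results that we need. The accumulation property is proved in Section \ref{sect:dense}. Section \ref{sect:two} proves Theorem \ref{thmB}, and Section \ref{sect:orbit} deduces Theorem \ref{thmA} by reconstructing the kernel of the stability function. Section \ref{sect:metric}, which is independent of Sections \ref{sect:two} and \ref{sect:orbit}, contains the proof of Theorem \ref{thmC}.

\section{Preliminaries on stability conditions}\label{sect:prelim}

\subsection{}
We follow \cite{BSt,BK3}. Let $N=\ZZ\oplus\NS(X)\oplus\ZZ$ with the Mukai pairing, so that $\langle v(E),v(F)\rangle=-\chi(E,F)$. This is an even lattice of signature $(2,\rho)$ with $\rho\geq1$. A \emph{root} is a class $\delta\in N$ with $\delta^2=-2$. Stability functions are viewed as linear maps $N_\RR\to\CC$.

Given $\sigma=(\kp,Z)$, every object $E\neq0$ has a filtration by \emph{stable factors} with weakly decreasing phases, running from $\phi^+(E)$ to $\phi^-(E)$. The morphism from the first factor to $E$ and the morphism from $E$ to the last factor are non-zero. The \emph{heart} of $\sigma$ is $\ka=\kp(0,1]$. Data attached to $\sigma'$ carry a prime, and
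$$f(\kp,\kp')=\sup_{E\neq0}\,\max\{|\phi^+(E)-\phi'^+(E)|,\,|\phi^-(E)-\phi'^-(E)|\}.$$

For two objects $E,F$ in the heart of a bounded t-structure, Serre duality gives
\begin{equation}\label{eq:RR}
\langle v(E),v(F)\rangle=\ext^1(E,F)-\hom(E,F)-\hom(F,E).
\end{equation}
Thus a stable object satisfies $\ext^1(E,E)=v(E)^2+2$, and it is spherical if and only if $v(E)$ is a root.

\begin{lem}\label{lem:hom}
Let $E$ and $F$ be semistable.

{\rm i)} If $\Hom(E,F)\neq0$, then $0\leq\phi(F)-\phi(E)\leq2$.

{\rm ii)} If $0<\phi(F)-\phi(E)<2$ and $\langle v(E),v(F)\rangle<0$, then $\Hom(E,F)\neq0$.
\end{lem}

\begin{proof}
For i) use $\Hom(E,F)\simeq\Hom(F,E[2])^*$. In ii) one has $\chi(E,F)>0$, so $\Hom(E,F[2k])\neq0$ for some $k$, and i) forces $k=0$.
\end{proof}

The next fact is well known, cf.\ \cite[Lem.\ 6.4]{BSt} and \cite[Sect.\ 2]{Li}.

\begin{lem}\label{lem:heart}
Assume $f(\kp,\kp')<1$. If $\im Z=\im Z'$, then $\ka=\ka'$ and $\kp(1)=\kp'(1)$. If $\re Z=\re Z'$, then $\kp(1/2)=\kp'(1/2)$.
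\end{lem}

\begin{proof}
Suppose $\im Z=\im Z'$. For $E\in\kp(\leq1)$ consider the triangle $E_+\to E\to E_-$ with $E_+\in\kp'(>1)$ and $E_-\in\kp'(\leq1)$. Then $E_+\in\kp'(1,2)\cap\kp(>0)$. Since $E$ and $E_-[-1]$ lie in $\kp(\leq1)$, we get $E_+\in\ka$. So $\im Z'(E_+)\geq0$ and hence $E_+=0$. By symmetry $\kp(\leq1)=\kp'(\leq1)$, so the hearts agree. Finally, $\kp(1)$ consists of the objects of $\ka$ with $\im Z=0$. The second assertion follows by rotation.
\end{proof}

\subsection{}
Let $\Omega$ be the set of linear maps $Z\colon N_\RR\to\CC$ whose kernel $K$ is negative definite and contains no root. It is called $\kp_0(X)$ in \cite{BK3}. For $Z\in\Omega$ let $p\colon N_\RR\to K$ be the orthogonal projection, and equip $K$ with the Euclidean product $x\cdot x'=-\langle x,x'\rangle$. We call $Z$, or a stability condition with stability function $Z$, \emph{normalized} if $Z\colon K^\perp\to\CC$ is an isometry. This can always be achieved by the action of $\GL$. We then identify $N_\RR$ with $\CC\times K$ via $(Z,p)$, and
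\begin{equation}\label{eq:form}
\langle v,w\rangle=\re\big(Z(v)\overline{Z(w)}\big)-p(v)\cdot p(w).
\end{equation}
The isotropic rays are spanned by the vectors $(z,e)$ with $|z|=|e|=1$. Note that
\begin{equation}\label{eq:neg}
\langle(z,e),(z',e)\rangle<0\quad\text{for }|z|=|z'|=|e|=1,\ z\neq z'.
\end{equation}

A root satisfies $|p(\delta)|^2=|Z(\delta)|^2+2$. So for every $Z\in\Omega$ there are only finitely many roots with $|Z(\delta)|$ below a given bound. Moreover, for a fixed norm there is a constant $M$, depending only on $Z$, such that
\begin{equation}\label{eq:supp}
\|v\|\leq M|Z(v)|\quad\text{for all }v\in N\text{ with }v^2\geq-2.
\end{equation}
This is the support property. Its uniformity is the basis of the following result, see \cite[Thm.\ 7.1]{BSt} and \cite[Thm.\ 1.1, Sect.\ 8]{BK3}.

\begin{prop}[Bridgeland]\label{prop:def}
The set $\Omega$ is open and contains the stability functions of all points of $\Sigma^*$. The map $(\kp,Z)\mapsto Z$ on $\Stab(X)$ is a covering over $\Omega$. Given $Z\in\Omega$ and $\varepsilon>0$, there is a neighbourhood $U$ of $Z$ such that, for every $(\kp,Z)\in\Stab(X)$ and every $W\in U$, the connected component of $(\kp,Z)$ contains a stability condition $(\kq,W)$ with $f(\kp,\kq)<\varepsilon$.\qed
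\end{prop}

We also use the following standard consequence of (\ref{eq:supp}), cf.\ \cite[Sect.\ 9]{BK3}.

\begin{lem}\label{lem:near}
Let $\sigma\in\Sigma^*$ and $G\in\kp(\phi)$. For $\tau$ sufficiently close to $\sigma$, any filtration of $G$ by $\tau$-stable factors is a filtration in the abelian category $\kp(\phi)$. In particular, stability of a given object is an open condition.
\end{lem}

\begin{proof}
Suppose the slicings have distance less than $\varepsilon\leq1/6$. Decompose the $\tau$-stable factors $G_j$ of $G$ into $\sigma$-stable factors $G_{jk}$. These have phases within $2\varepsilon$ of $\phi$, and $\sum Z(G_{jk})=Z(G)$. Hence $|Z(G_{jk})|\leq2|Z(G)|$, and the classes $v(G_{jk})$ lie in a finite set independent of $\tau$. For small $\varepsilon$ all $G_{jk}$ therefore have phase $\phi$.
\end{proof}

\subsection{}
We call $\sigma\in\Sigma^*$ \emph{generic} if $Z$ maps any two linearly independent classes in $N$ to $\RR$-linearly independent numbers. Generic stability conditions are dense in $\Sigma^*$. Let $\km_\sigma(v,\phi)$ be the stack of $\sigma$-semistable objects of Mukai vector $v$ and phase $\phi$. The next result is needed only in Section \ref{sect:metric}.

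\begin{prop}\label{prop:moduli}
Let $\sigma\in\Sigma^*$ be generic, $v^2>0$, and $Z(v)\in\RR_{>0}\exp(i\pi\phi)$. Then $\km_\sigma(v,\phi)$ is an open substack of finite type of the stack of complexes without negative self-extensions. It admits a universally closed morphism onto a proper irreducible space $M_\sigma(v,\phi)$ whose fibres are the S-equivalence classes. The unique closed point of each fibre is the polystable object.\qed
\end{prop}

For $\sigma\in\Sigma$, openness and boundedness are due to Toda \cite{To}. The morphism is the good moduli space of \cite[Sect.\ 7]{AHLH}, and irreducibility is proved by Bayer and Macr\`i in \cite[Thm.\ 1.3]{BM}. Autoequivalences are Fourier--Mukai transforms, so the statement extends to $\Sigma^*$.

\section{Spherical objects near the isotropic cone}\label{sect:dense}

\subsection{}
We rely on two known facts. The first goes back to Mukai, see \cite[Prop.\ 2.9]{HMS} or \cite[Cor.\ 2.3]{Hu}. The second is \cite[Cor.\ 6.9]{BM} for generic $\sigma$, and follows in general because semistability is a closed condition, see \cite[Sect.\ 3.2]{KKO}.

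\begin{prop}\label{prop:sph}
{\rm i)} For any $\sigma\in\Stab(X)$, the stable factors of a spherical object are spherical.

{\rm ii)} For any $\sigma\in\Sigma^*$, every root is the Mukai vector of a $\sigma$-semistable spherical object.\qed
\end{prop}

\begin{lem}\label{lem:roots}
Every isotropic vector $0\neq u\in N_\RR$ is a limit $\lim t_n\delta_n$ with roots $\delta_n$ and real numbers $t_n>0$. Necessarily $t_n\to0$.
\end{lem}

\begin{proof}
The quadric defined by the Mukai pairing is smooth and has the rational point $(0,0,1)$, so its rational points are dense in its real points. We may therefore assume $u\in N$. The Mukai vectors of line bundles span $N_\RR$, so there is a root $\delta$ with $r:=\langle\delta,u\rangle\neq0$. Choose $x\in N\cap u^\perp$ with $x^2\neq0$. The images of $\delta$ under Eichler transvections,
$$\delta+nrx-\big(n\langle\delta,x\rangle+\tfrac12n^2rx^2\big)u,$$
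are roots, and up to sign their directions converge to that of $u$. The last assertion follows from $(t_n\delta_n)^2=-2t_n^2$.
\end{proof}

For special $\sigma$ many roots are not represented by stable objects. Still, enough of them are. Write $\bar v(A):=v(A)/|Z(A)|$.

\begin{prop}\label{prop:dense}
Let $\sigma\in\Sigma^*$ and let $u\in N_\RR$ be isotropic with $Z(u)=\exp(i\pi\phi)$. Then there are $\sigma$-stable spherical objects $A_n$ with
$$\phi(A_n)\to\phi\quad\text{and}\quad\bar v(A_n)\to u.$$
Necessarily $|Z(A_n)|\to\infty$.
\end{prop}

\begin{proof}
We may assume that $\sigma$ is normalized, so $u=(\exp(i\pi\phi),e)$ with $|e|=1$. The set of $(\phi,e)$ for which the assertion holds is closed. Discarding countably many $\phi$, we may thus assume that no root $\delta$ has $Z(\delta)\in\RR\exp(i\pi\phi)$.

By Lemma \ref{lem:roots} and Proposition \ref{prop:sph} there are semistable spherical objects $B_n$ with $\phi(B_n)\to\phi$ and $\bar v(B_n)\to u$. The vector $\bar v(B_n)$ is a convex combination of the vectors $\bar v(A)$, where $A$ runs through the stable factors of $B_n$. So one of these factors $A_n$ satisfies
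$$e\cdot p(\bar v(A_n))\geq e\cdot p(\bar v(B_n)),$$
and the right hand side tends to $1$. The object $A_n$ is spherical of phase $\phi(B_n)$. By the assumption on $\phi$, no root occurs infinitely often among the $v(A_n)$. Hence $|Z(A_n)|\to\infty$ and $|p(\bar v(A_n))|^2=1+2|Z(A_n)|^{-2}\to1$. Together with the displayed inequality this gives $p(\bar v(A_n))\to e$.
\end{proof}

\subsection{}
The following lemma provides isotropic directions near which stable objects are surrounded by walls on all sides. For $\eta>0$ put
$$R_\eta:=\{\zeta\in\CC\mid 0<\re\zeta<\eta,\ \im\zeta>0\}.$$

\begin{lem}\label{lem:good}
Let $Z\in\Omega$ be normalized, $\eta>0$, and $I$ a non-empty open interval. There exists $u=(z,e)$ with $z\in\exp(i\pi I)$ and $|e|=1$ such that for every unit vector $h\in K$ orthogonal to $e$ there is a root $s$ with
\begin{equation}\label{eq:good}
\langle s,u\rangle<0,\qquad iZ(s)/z\in R_\eta,\qquad h\cdot p(s)<-1/2.
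\end{equation}
\end{lem}

\begin{proof}
Let $q_e$ be the orthogonal projection of $K$ onto $e^\perp$. For a unit vector $h_0\in K$, let $O(h_0)\subset S^1\times S^{\rho-1}$ be the set of all $u=(z,e)$ for which some root $s$ satisfies the first two conditions in (\ref{eq:good}) and $|q_e(p(s)+h_0)|<1/4$. This set is open.

To see that it is dense, fix $(z,e)$ and roots $s_n$ with $s_n/|Z(s_n)|\to(z,e)$. The unit vectors $e_n:=(p(s_n)+h_0)/|p(s_n)+h_0|$ converge to $e$ and satisfy $q_{e_n}(p(s_n)+h_0)=0$. Hence $|q_{e_n}(p(s_n))|\leq1$, and for $n\gg0$
$$e_n\cdot p(s_n)\geq\sqrt{|p(s_n)|^2-1}>|Z(s_n)|.$$
So $\langle s_n,(z',e_n)\rangle<0$ for all $z'\in S^1$. Turning $Z(s_n)/|Z(s_n)|$ by a sufficiently small positive angle, we find $z_n\to z$ with $iZ(s_n)/z_n\in R_\eta$. Then $(z_n,e_n)\in O(h_0)$.

Now choose finitely many $h_0$ such that every unit vector is within distance $1/4$ of one of them. Choose $u$ in the intersection of the corresponding sets $O(h_0)$, with $z\in\exp(i\pi I)$. Given $h\perp e$, take $h_0$ close to $h$ and the associated root $s$. Then
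$$h\cdot p(s)=h\cdot q_e(p(s)+h_0)-h\cdot h_0<1/4-3/4.$$
This proves the lemma.
\end{proof}

\section{Two spherical objects}\label{sect:two}

In this section we prove the following more precise form of Theorem \ref{thmB}.

\begin{thm}\label{thm:two}
Let $\sigma=(\kp,Z)\in\Sigma^*$ and let $I$ be a non-empty open interval. There exist $\sigma$-stable spherical objects $A,B$ with phases in $I$ and with the following property. If $\sigma'\in\Stab(X)$ has stability function $Z$ and both $A$ and $B$ are $\sigma'$-semistable, then $\sigma'$ is an even shift of $\sigma$.
\end{thm}

We first explain how to compare two hearts. In Sections \ref{subsect:shrink} and \ref{subsect:pair} we construct $A$ and $B$, and in Section \ref{subsect:end} we conclude.

\subsection{}
Let $\sigma,\sigma'\in\Stab(X)$ with $Z=Z'$. We write $H^j$ for cohomology with respect to the heart $\ka$ of $\sigma$. The first lemma rests on a feature of spectral sequences in dimension two that is familiar, for example, from \cite{IU}.

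\begin{lem}\label{lem:detect}
If $A\in\ka\cap\ka'$ and $F\in\ka'$, then $\Ext^1(A,H^j(F))=0$ for $|j|\geq2$.
\end{lem}

\begin{proof}
The spectral sequence $E_2^{k,j}=\Ext^k(A,H^j(F))\Rightarrow\Ext^{k+j}(A,F)$ is concentrated in the columns $k=0,1,2$. So $E_2^{1,j}$ is a subquotient of $\Ext^{j+1}(A,F)$. Since $A,F\in\ka'$, this space vanishes unless $0\leq j+1\leq2$.
\end{proof}

The second lemma is, for arbitrary objects, an observation of Fu, Li and Zhao, cf.\ \cite[Sect.\ 4]{FLZ}. We include the proof because we also need it for spherical objects.

\begin{lem}\label{lem:FLZ}
If all objects (resp.\ all spherical objects) of $\ka'$ lie in $\kp(-1,2]$, then all objects (resp.\ all spherical objects) of $\ka$ lie in $\ka'$.
\end{lem}

\begin{proof}
Let $E\in\ka$, spherical in the second case. For $k\in\ZZ$ let $E_{>k}\to E\to E_{\leq k}$ be its truncation with respect to $\kp'$. The hypothesis applies to suitable shifts of the $\sigma'$-stable factors of $E$, in the second case by Proposition \ref{prop:sph}. It gives
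$$E_{>k}\in\kp(>k-1)\quad\text{and}\quad E_{\leq k}\in\kp(\leq k+1).$$
So the morphisms $E_{>2}\to E$ and $E\to E_{\leq-1}$ vanish, whence $E_{>2}=E_{\leq-1}=0$. The triangles
$$E_{\leq1}[-1]\to E_{>1}\to E\quad\text{and}\quad E\to E_{\leq0}\to E_{>0}[1]$$
now show that $E_{>1}\in\ka\cap\ka'[1]$ and $E_{\leq0}\in\ka\cap\ka'[-1]$. Both intersections are zero because $Z=Z'$.
\end{proof}

The next proposition already contains the main theorem of \cite{Hu}.

\begin{prop}\label{prop:all}
Assume $\sigma\in\Sigma^*$ and $Z=Z'$. If all $\sigma$-stable spherical objects in $\ka$ lie in $\ka'$, then $\sigma=\sigma'$.
\end{prop}

\begin{proof}
We claim that for every $0\neq H\in\ka$ there is a $\sigma$-stable spherical object $A\in\ka$ with $\langle v(A),v(H)\rangle>0$. Otherwise Proposition \ref{prop:dense} gives $\langle u,v(H)\rangle\leq0$ for all isotropic $u$ with $\im Z(u)>0$. Every $w$ with $w^2>0$ and $\im Z(w)>0$ lies on a segment, parallel to $K$, between two such vectors. These $w$ form an open neighbourhood of the vector $y\in K^\perp$ defined by $\im Z=\langle y,\ \rangle$. As $v(H)\neq0$, we obtain $\im Z(H)=\langle y,v(H)\rangle<0$, which is impossible.

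By (\ref{eq:RR}) such an $A$ has $\Ext^1(A,H)\neq0$. Lemma \ref{lem:detect} therefore shows $H^j(F)=0$ for all $F\in\ka'$ and $|j|\geq2$, that is, $\ka'\subset\kp(-1,2]$. By Lemma \ref{lem:FLZ} we have $\ka\subset\ka'$. Nested hearts of bounded t-structures are equal, so $\sigma=\sigma'$.
\end{proof}

\subsection{}\label{subsect:shrink}
If a spherical object $C$ is orthogonal to $A$ and $B$, then the square of the spherical twist $T_C$ fixes $A$, $B$ and $Z$. So we have to exclude such objects. Arithmetic alone does not seem to do this, since for large $\rho$ the orthogonal complement of two roots will often contain roots. Instead we use that the mass of $C$ can be decreased without destabilizing $A$.

\begin{lem}\label{lem:shrink}
Let $\tau=(\kq,W)\in\Sigma^*$, let $C$ be a $\tau$-stable spherical object of phase $1$ with Mukai vector $c$, and let $0\leq\lambda<|W(c)|/2$.

{\rm i)} There exists $\tau_\lambda\in\Sigma^*$ with heart $\kq(0,1]$ and stability function $W_\lambda:=W-\lambda\langle c,\ \rangle$.

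{\rm ii)} If $A$ is $\tau$-stable of phase $1/2$ and $\Ext^*(A,C)=0$, then $A$ is $\tau_\lambda$-stable of phase $1/2$.
\end{lem}

\begin{proof}
We show that $W_t\in\Omega$ for $0\leq t\leq\lambda$. The hyperplane $\im W=0$ has signature $(1,\rho)$. On it, $W=\langle x,\ \rangle$ for a vector $x$ of the hyperplane with $x^2>0$, and $W_t=\langle x-tc,\ \rangle$. Since
$$(x-tc)^2=x^2+2t(|W(c)|-t)>0,$$
the kernel of $W_t$ is negative definite. Next, $W_t(c)=W(c)+2t<0$. For any other stable $E\in\kq(1)$ we have $\langle c,v(E)\rangle\geq0$ by (\ref{eq:RR}), so again $W_t(E)<0$. By Proposition \ref{prop:sph}, a root with $\im W=0$ is up to sign the class of an object of $\kq(1)$. So it is not in the kernel of $W_t$. Now lift the path $W_t$ to $\Sigma^*$. By Lemma \ref{lem:heart} the heart is constant along the lift. This proves i).

For ii) note that $W_\lambda(A)=W(A)$. If $A$ is not $\tau_\lambda$-stable, its last stable factor is a proper quotient $A\to Q$ in the heart, of $\tau_\lambda$-phase at most $1/2$. Then $\Hom(C,Q)=0$ and $\Hom(Q,C)\subset\Hom(A,C)=0$, so $\langle c,v(Q)\rangle\geq0$. Using that $A$ is $\tau$-stable, we find $\re W_\lambda(Q)\leq\re W(Q)<0$. This contradicts the bound on the phase of $Q$.
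\end{proof}

\subsection{}\label{subsect:pair}
Theorem \ref{thm:two} is compatible with the action of $\GL$, so we may assume that $\sigma$ is normalized. Fix $0<\eta<1/2$ with $|Z(\delta)|>4\eta$ for all roots $\delta$, and choose $u$ as in Lemma \ref{lem:good}. After a rotation, $u=(i,e)$ and $1/2\in I$. By Proposition \ref{prop:dense} there are $\sigma$-stable spherical objects $A_n,B_n$, with phases tending to $1/2$, such that
$$\bar v(A_n)\to(i,e)\quad\text{and}\quad\bar v(B_n)\to(i,-e).$$
Put $\zeta_n:=\exp(i\pi(1/2-\phi(A_n)))$ and define $Z_n$ by
\begin{equation}\label{eq:Zn}
\re Z_n=\re(\zeta_nZ),\qquad\im Z_n=\tfrac12\langle\bar v(A_n)+\bar v(B_n),\ \rangle.
\end{equation}
Then $Z_n\to Z$ by (\ref{eq:form}). For $n\gg0$, Proposition \ref{prop:def} gives $\sigma_n=(\kp_n,Z_n)\in\Sigma^*$ with $f(\kp,\kp_n)\to0$. Apply Lemma \ref{lem:heart} to $\sigma_n$ and the small rotation of $\sigma$ with stability function $\zeta_nZ$. It shows that $A_n$ is $\sigma_n$-stable of phase $1/2$. Moreover, by (\ref{eq:supp}) we have $|Z_n(\delta)|>2\eta$ for all roots $\delta$ once $n$ is large.

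\begin{prop}\label{prop:noorth}
For $n\gg0$ there is no $\sigma_n$-stable spherical object $C$ of phase $1$ with $\Ext^*(A_n,C)=0$.
\end{prop}

\begin{proof}
Suppose such objects $C_n$ exist for infinitely many $n$, and let $c_n=v(C_n)$. After passing to a subsequence, $c_n/|p(c_n)|$ converges to a vector $(\gamma,h)$ with $|\gamma|\leq1$ and $|h|=1$. From $\im Z_n(c_n)=0$ we get $\gamma\in\RR$, and then $\langle c_n,v(A_n)\rangle=0$ gives $h\perp e$.

Fix a root $s$ satisfying (\ref{eq:good}) for this $h$. Then
$$\langle(\gamma,h),s\rangle=\gamma\re Z(s)-h\cdot p(s)>-\eta+1/2>0.$$
Since $\langle c_n,s\rangle$ is an integer, for $n\gg0$ we have
$$\langle c_n,s\rangle\geq1,\quad Z_n(s)\in R_\eta,\quad\langle s,v(A_n)\rangle<0,\quad\im Z_n(s)<\im Z_n(A_n).$$
Hence $\lambda:=\re Z_n(s)/\langle c_n,s\rangle$ satisfies $0<\lambda<\eta<|Z_n(c_n)|/2$. Apply Lemma \ref{lem:shrink} to $\sigma_n$ and $C_n$. In the resulting stability condition $\tau_\lambda$, the object $A_n$ is stable of phase $1/2$, and $W_\lambda(s)=i\im Z_n(s)$ by the choice of $\lambda$.

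By Proposition \ref{prop:sph} there is a $\tau_\lambda$-semistable object $S$ of phase $1/2$ with $v(S)=s$. By (\ref{eq:RR}) there is a non-zero morphism $S\to A_n$ or $A_n\to S$. So $A_n$ is a stable factor of $S$, contradicting $\im Z_n(s)<\im Z_n(A_n)$.
\end{proof}

\subsection{}\label{subsect:end}
We can now finish the proof of Theorem \ref{thm:two}. Fix $n$ so large that the conclusion of Proposition \ref{prop:noorth} and the following conditions hold.
\begin{itemize}
\item[a)] $A:=A_n$ and $B:=B_n$ have $\sigma$-phases in $I\cap(1/4,3/4)$, and $\langle v(A),v(B)\rangle>0$.
\item[b)] $f(\kp,\kp_n)<1/8$, and $Z_n$ lies in the neighbourhood of $Z$ given by Proposition \ref{prop:def} for $\varepsilon=1/8$.
\end{itemize}

Let $\sigma'$ be as in the theorem. Since $Z'=Z$, after an even shift we may assume $\phi'(A)=\phi(A)$. By a) we have $\Ext^1(A,B)\neq0$, so $|\phi'(B)-\phi'(A)|\leq1$ by Lemma \ref{lem:hom}. This forces $\phi'(B)=\phi(B)$. By b) we can deform $\sigma'$ to $\sigma_n'=(\kp_n',Z_n)$ with $f(\kp',\kp_n')<1/8$. Then
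$$A,B\in\kp_n(0,1)\cap\kp_n'(0,1).$$

Let $F$ be a spherical object in the heart of $\sigma'_n$. Let $H=H^j(F)$, $|j|\geq2$, be one of its cohomology objects with respect to the heart of $\sigma_n$. By Lemma \ref{lem:detect}, $\Ext^1(A,H)=\Ext^1(B,H)=0$. As $\im Z_n(H)\geq0$, formulas (\ref{eq:RR}) and (\ref{eq:Zn}) force
$$\Hom(A,H)=\Hom(B,H)=0\quad\text{and}\quad\im Z_n(H)=0.$$
So $H\in\kp_n(1)$. Suppose $H\neq0$ and let $C\subset H$ be a stable subobject in $\kp_n(1)$. It is a shift of a stable factor of $F$ and hence spherical. We have $\Hom(A,C)=\Hom(B,C)=0$ because $C\subset H$, and $\Hom(C,A)=\Hom(C,B)=0$ by comparing phases. Thus $0=\im Z_n(C)$ is a combination of $\ext^1(A,C)$ and $\ext^1(B,C)$ with positive coefficients. It follows that $\Ext^*(A,C)=0$, contrary to Proposition \ref{prop:noorth}.

Hence $F\in\kp_n(-1,2]$. Lemma \ref{lem:FLZ} and Proposition \ref{prop:all} now give $\sigma_n=\sigma_n'$. So $f(\kp,\kp')<1/4$, and $\sigma=\sigma'$ by Lemma \ref{lem:heart}.\qed

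\begin{remark}\label{rem:one}
One object is never enough. Let $A\in\kp(\phi)$ be spherical and put $\Phi:=T_A^2[2]$. Then $\Phi(A)\simeq A$ and $\Phi$ acts trivially on $N$. So $\Phi(\sigma)$ has stability function $Z$, and $A$ is $\Phi(\sigma)$-semistable of phase $\phi$.

Suppose $\Phi(\sigma)=\sigma$, and pick a stable object $E$ whose phase is not in $\phi+\ZZ$. Then $\Phi(E)$ is stable of the same phase as $E$. So the natural morphism $E[2]\to\Phi(E)$ is zero, and $E[3]$ is a summand of its cone. This cone is an iterated extension of shifts of $A$. As $\kp(\phi)$ is a Serre subcategory of the heart $\kp(\phi-1,\phi]$, all phases of the cone lie in $\phi+\ZZ$. This is a contradiction.
\end{remark}

\begin{cor}
There exist two spherical objects $A,B\in\Db(X)$ such that the identity is the only autoequivalence that fixes both and acts trivially on $H^*(X,\ZZ)$.
\end{cor}

\begin{proof}
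Choose $A,B$ as in Theorem \ref{thm:two} for some $\sigma\in\Sigma$. An autoequivalence as in the statement fixes $\sigma$. By \cite[Thm.\ 1.1]{BK3}, the cohomologically trivial autoequivalences preserving $\Sigma$ act freely on $\Sigma$.
\end{proof}

\section{Recovering the stability function}\label{sect:orbit}

Let $\sigma\in\Sigma^*$ and let $I$ be a non-empty open interval. Denote by $\ks_I$ the set of $\sigma$-stable spherical objects with phase in $I$. The non-trivial implication in Theorem \ref{thmA} is case i) of the following result.

\begin{thm}\label{thm:orbit}
Suppose $\sigma'=(\kp',Z')\in\Stab(X)$ satisfies one of the following conditions.

{\rm i)} All objects in $\ks_I$ are $\sigma'$-stable.

{\rm ii)} All objects in $\ks_I$ are $\sigma'$-semistable, and $Z'(N_\RR)=\CC$.

\noindent Then $\sigma'\in\sigma\cdot\GL$.
\end{thm}

The condition $Z'(N_\RR)=\CC$ is automatic for $\sigma'\in\Sigma^*$. For the proof we assume that $\sigma$ is normalized and that $I$ has length less than one.

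\subsection{}\label{subsect:order}
As in \cite[Sect.\ 3]{KKO}, we compare phases by means of morphisms that exist for numerical reasons. For $A,B\in\ks_I$ write $A\prec B$ if $\phi(A)<\phi(B)$ and $\langle v(A),v(B)\rangle<0$. By Lemma \ref{lem:hom} this implies $\Hom(A,B)\neq0$, and so
\begin{equation}\label{eq:order}
A\prec B\quad\Longrightarrow\quad\phi'(A)\leq\phi'(B)\leq\phi'(A)+2.
\end{equation}
In case i) the first inequality is strict.

By (\ref{eq:neg}) and Proposition \ref{prop:dense} there are $D_1,\ldots,D_4\in\ks_I$ with $D_j\prec D_k$ for all $j<k$. In case i) their $\sigma'$-phases are four distinct numbers in a closed interval of length two. These cannot all be congruent modulo $\ZZ$, so $Z'(N_\RR)=\CC$. Thus i) implies ii), which we assume from now on.

\subsection{}
The main step is to show that $Z'$ vanishes on $K=\ker Z$. We use that a non-empty open subset of the isotropic cone spans $N_\RR$, which holds because $N$ is non-degenerate of rank at least three.

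\begin{lem}\label{lem:line}
Let $A\in\ks_I$ and $z=\exp(i\pi\phi(A))$. If $u=(z,e)$ is isotropic and $\langle v(A),u\rangle<0$, then $Z'(u)\in\RR Z'(A)$.
\end{lem}

\begin{proof}
Suppose not. Then $Z'(u)\in\RR_{>0}\exp(i\pi\theta)$ with $\phi'(A)<\theta<\phi'(A)+2$. Apply Proposition \ref{prop:dense} to the vectors $(z\exp(\pm i\pi/n),e)$. This yields $C_n^\pm\in\ks_I$ with
$$\bar v(C_n^\pm)\to u,\qquad\phi(C_n^\pm)\to\phi(A),\qquad\phi(C_n^-)<\phi(A)<\phi(C_n^+).$$
For $n\gg0$ we have $C_n^-\prec A\prec C_n^+$. Since $Z'(\bar v(C_n^\pm))\to Z'(u)$, it follows from (\ref{eq:order}) that
$$\phi'(C_n^+)\to\theta\quad\text{and}\quad\phi'(C_n^-)\to\theta-2.$$

Now let $D\in\ks_I$ with $\phi(D)>\phi(A)$ and $\langle v(D),u\rangle<0$. Then $C_n^\pm\prec D$ for $n\gg0$, so
$$\phi'(C_n^+)\leq\phi'(D)\leq\phi'(C_n^-)+2.$$
In the limit $\phi'(D)=\theta$, and hence $Z'(D)\in\RR Z'(u)$. By Proposition \ref{prop:dense} we get $Z'(w)\in\RR Z'(u)$ for all isotropic $w$ with $\langle w,u\rangle<0$ and $Z(w)\in\RR_{>0}\exp(i\pi t)$, where $t\in I$ and $t>\phi(A)$. These $w$ form an open subset of the isotropic cone, which is non-empty by (\ref{eq:neg}). So $Z'(N_\RR)\subset\RR Z'(u)$, a contradiction.
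\end{proof}

Fix $A\in\ks_I$. Lemma \ref{lem:line} applies to $u=(z,e)$ for all unit vectors $e$ with $e\cdot p(v(A))>|Z(A)|$. Since $|p(v(A))|>|Z(A)|$, these $e$ form a non-empty open subset of the unit sphere of $K$. The corresponding vectors $u$, together with $v(A)$, span $\RR z\times K$. For $\rho=1$ this holds for dimension reasons. For $\rho\geq2$ it holds because such a subset of the sphere lies in no affine hyperplane. Therefore
$$Z'(K)\subset\RR Z'(A)\quad\text{for all }A\in\ks_I.$$
By Proposition \ref{prop:dense} the classes $v(A)$, $A\in\ks_I$, span $N_\RR$. So the lines $\RR Z'(A)$ are not all equal, and $Z'(K)=0$.

\subsection{}
We now know that $Z'=g\circ Z$ for some $g\in{\rm Gl}(2,\RR)$. After moving $\sigma'$ in its orbit, either $Z'=Z$ or $Z'=\overline Z$.

Suppose $Z'=\overline Z$ and consider the objects $D_j$ of Section \ref{subsect:order}. The difference $\phi'(D_{j+1})-\phi'(D_j)$ lies in $[0,2]$ and is congruent modulo $2\ZZ$ to $\phi(D_j)-\phi(D_{j+1})\in(-1,0)$. So it is bigger than one. Then $\phi'(D_3)-\phi'(D_1)>2$, contradicting (\ref{eq:order}).

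Hence $Z'=Z$. Theorem \ref{thm:two} shows that $\sigma'$ is an even shift of $\sigma$, and even shifts are induced by elements of $\GL$. This proves Theorem \ref{thm:orbit}.\qed

\begin{cor}
If every object in $\ks_I$ is $\sigma'$-semistable of the same phase, then $\kp'=\kp$ and $Z'$ is a positive multiple of $Z$.
\end{cor}

\begin{proof}
The phases of the objects in $\ks_I$ are dense in $I$. So condition ii) holds and $\sigma'=\sigma\cdot g$, where $g$ fixes all phases in $I$. Such a $g$ is a positive scalar.
\end{proof}

\section{Computing the metric}\label{sect:metric}

We deduce Theorem \ref{thmC} from the following statement, which compares the slicings at each pair of phases separately.

\begin{thm}\label{thm:hom}
Let $\sigma,\sigma'\in\Sigma^*$ and $\psi,\psi'\in\RR$, and assume
$$\Hom(\kp'(>\psi'),\kp(<\psi))\neq0.$$
Then there is a non-zero morphism $F\to E$ between spherical objects, where $F$ is $\sigma'$-stable of phase $>\psi'$ and $E$ is $\sigma$-stable of phase $<\psi$.
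\end{thm}

\subsection{}
We need Mukai's inequality, cf.\ \cite[Lem.\ 2.7]{HMS}, together with a consequence of equality.

\begin{lem}\label{lem:mukai}
Let $F\to E\to R$ be an exact triangle with $\Hom(F,R)=0$. Then $\ext^1(F,F)$ and $\ext^1(R,R)$ are at most $\ext^1(E,E)$. If $\End(F)=\CC$ and $\ext^1(F,F)=\ext^1(E,E)$, then $\Ext^1(E,R)=0$.
\end{lem}

\begin{proof}
Consider the exact sequence
\begin{multline*}
\End(E)\to\Hom(F,E)\to\Ext^1(R,E)\\
\to\Ext^1(E,E)\xrightarrow{\ r\ }\Ext^1(F,E)\to\Ext^2(R,E).
\end{multline*}
The space $\Ext^1(F,F)$ injects into $\Ext^1(F,E)$. Its map to $\Ext^2(R,E)$ factors through $\Ext^2(R,F)\simeq\Hom(F,R)^*=0$, so it lies in the image of $r$. This proves the inequality for $F$. The one for $R$ is obtained by reversing all arrows.

In the case of equality $r$ is injective. If also $\End(F)=\CC$, then $\Hom(F,E)$ is spanned by the given morphism, so the first arrow is surjective. Hence $\Ext^1(R,E)=0$, and we conclude by Serre duality.
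\end{proof}

\subsection{}
Next we show that, after multiplying the Mukai vector, moduli spaces contain extensions of spherical objects of nearly the same phase. The use of hyperbolic rank two lattices is modelled on the analysis of walls in \cite{BM2}.

\begin{prop}\label{prop:ext}
Let $\sigma\in\Sigma^*$ and $\varepsilon>0$. Let $E$ be $\sigma$-stable of phase $\phi$, with Mukai vector $v$ satisfying $v^2>0$. Then there exist a generic $\tau\in\Sigma^*$, an integer $n>0$ and an object $G$ with $v(G)=nv$ such that:

{\rm i)} $E$ and $G$ are $\tau$-stable of the same phase.

{\rm ii)} $G$ is an iterated extension of spherical objects in $\kp(\phi-\varepsilon,\phi+\varepsilon)$.
\end{prop}

\begin{proof}
Choose an isotropic vector $u\in v+K$. From $(u-v)^2<0$ we get $\langle u,v\rangle>0$. By Lemma \ref{lem:roots} there are a root $\delta$ and $t>0$ with $t\delta$ arbitrarily close to $u$. Then $\langle\delta,v\rangle$ is arbitrarily large, so we may assume that $\langle\delta,v\rangle^2+2v^2$ is not a square. The saturation $L\subset N$ of $\ZZ v+\ZZ\delta$ is then an anisotropic lattice of signature $(1,1)$.

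Since $t\delta-v$ is close to $0\neq u-v\in K$, a small change of $Z$ makes it vanish on $t\delta-v$. After a further small change we obtain $Z_1$ with
$$\{w\in N\mid Z_1(w)\in\RR Z_1(v)\}=L.$$
Let $\sigma_1=(\kp_1,Z_1)$ be the corresponding deformation of $\sigma$. We may assume that $f(\kp,\kp_1)<\varepsilon/2$ and that $E$ is $\sigma_1$-stable, say of phase $\phi_1$.

Write $v=u_1+u_2$ with isotropic $u_1,u_2\in L_\RR$. The function $Z_1$ has no zero on the segment from $u_1$ to $u_2$, so $Z_1(u_j)\in\RR_{>0}Z_1(v)$. By Pell's equation $L$ has an isometry of infinite order, and hence the directions of the roots of $L$ accumulate at those of $u_1$ and $u_2$. So $v$ is a positive combination of two roots of $L$ that are mapped to $\RR_{>0}Z_1(v)$. By Proposition \ref{prop:sph}, $v$ then lies in the cone spanned by the classes of the stable spherical objects in $\kp_1(\phi_1)$. All these classes lie in $L$, and none is proportional to $v$. Therefore
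$$nv=n_1v(S_1)+n_2v(S_2)$$
for two non-isomorphic such objects $S_1,S_2$ and positive integers $n,n_1,n_2$.

Put $m:=\ext^1(S_2,S_1)=\langle v(S_1),v(S_2)\rangle$. The inequality $v^2>0$ says $n_1^2+n_2^2<mn_1n_2$. Under this condition the Kronecker quiver with $m$ arrows has a stable representation of dimension $(n_1,n_2)$, by results of Kac \cite{Ka} and King \cite[Prop.\ 4.4]{Ki}. Explicitly, there is a linear map
$$\xi\colon V_2\to V_1\otimes\Ext^1(S_2,S_1),\qquad\dim V_j=n_j,$$
such that $n_1\dim V_2'<n_2\dim V_1'$ for every non-zero proper subrepresentation $(V_1',V_2')$. The map $\xi$ defines an extension
$$0\to V_1\otimes S_1\to G\to V_2\otimes S_2\to0$$
in $\kp_1(\phi_1)$, and $G$ satisfies ii). A subobject of $G$ in $\kp_1(\phi_1)$ determines a subrepresentation $(V_1',V_2')$, and its class is $\sum_j\dim V_j'\cdot v(S_j)$.

Finally, choose a generic $\tau=(\kq,W)$ very close to $\sigma_1$ with $\im(W(S_2)/W(S_1))>0$. Then $\im(W(G)/W(G'))>0$ for every non-zero proper subobject $G'\subset G$ in $\kp_1(\phi_1)$. By Lemma \ref{lem:near}, both $G$ and $E$ are $\tau$-stable. Their phases are close and their classes are proportional, so the phases agree.
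\end{proof}

\subsection{}
We now prove Theorem \ref{thm:hom}. We may assume that $\sigma$ and $\sigma'$ are generic. Indeed, for small $\varepsilon>0$ the hypothesis also holds for $\psi'+2\varepsilon$ and $\psi-2\varepsilon$. So it holds for $\psi'+\varepsilon$, $\psi-\varepsilon$ and generic stability conditions whose slicings are $\varepsilon$-close to $\kp'$ and $\kp$. The generic case then yields a non-zero morphism from a spherical object in $\kp'(>\psi')$ to one in $\kp(<\psi)$, and it remains to pass to stable factors.

Call $(F,E)$ \emph{admissible} if $F$ is $\sigma'$-stable of phase $>\psi'$, $E$ is $\sigma$-stable of phase $<\psi$, and $\Hom(F,E)\neq0$. Admissible pairs exist by assumption. A pair remains admissible if one replaces $F$ by the first $\sigma'$-stable factor of $E$, or $E$ by the last $\sigma$-stable factor of $F$.

Choose an admissible pair for which $v(E)^2$ is minimal and $F$ is the first $\sigma'$-stable factor of $E$. Let $E_1$ be the first Harder--Narasimhan factor of $E$ with respect to $\sigma'$. By genericity $v(E_1)=kv(F)$ with $k\geq1$, and $k=1$ only if $E_1=F$. By (\ref{eq:RR}) and Lemma \ref{lem:mukai},
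\begin{equation}\label{eq:k}
k^2v(F)^2+2\leq\ext^1(E_1,E_1)\leq v(E)^2+2.
\end{equation}
Hence $v(F)^2\leq v(E)^2$, which is trivial if $v(F)^2=-2$. In the same way, the last $\sigma$-stable factor $E'$ of $F$ satisfies $v(E')^2\leq v(F)^2$. By minimality
$$v(F)^2=v(E)^2.$$
If this number is $-2$, we are done. We exclude the other two possibilities. Let $R$ be the cone of $F\to E$, so $R\in\kp'(\leq\phi'(F))$.

\smallskip

{\bf i)} Suppose $v(E)^2=0$. Then $v(F)$ is isotropic. Apply (\ref{eq:neg}) and Proposition \ref{prop:dense} to a normalization of $\sigma'$. This gives a $\sigma'$-stable spherical object $A$ with
$$\max\{\psi',\phi'(F)-1\}<\phi'(A)<\phi'(F)\quad\text{and}\quad\langle v(A),v(F)\rangle<0.$$
Then $\Hom(A,F)\neq0$ by Lemma \ref{lem:hom}, while $\Hom(A,R[-1])=0$. So $(A,E)$ is admissible. The last $\sigma$-stable factor of $A$ is spherical, which contradicts the minimality of $v(E)^2$.

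\smallskip

{\bf ii)} Suppose $v(E)^2>0$. Then (\ref{eq:k}) gives $F=E_1$. So $\Hom(F,R)=0$, and Lemma \ref{lem:mukai} shows $\Ext^1(E,R)=0$. Take $\tau$, $n$ and $G$ as in Proposition \ref{prop:ext}, with $\varepsilon=\psi-\phi(E)$. Let $\km$ be the stack of $\tau$-semistable objects with the Mukai vector and phase of $E^{\oplus n}$, and let $\pi\colon\km\to M$ be its moduli space. Let $\km':=\km_{\sigma'}(nv(F),\phi'(F))$, and consider
$$\kz:=\{G'\in\km\mid\Hom(F',G')\neq0\text{ for some }F'\in\km'\}.$$
This set is closed, by semicontinuity and because $\km'$ is universally closed over $\CC$ (Proposition \ref{prop:moduli}).

We claim that $\kz$ contains an open neighbourhood $\kv$ of $E^{\oplus n}$. Let $\kg$ be the family over a smooth chart $T\to\km$, with $\kg_0=E^{\oplus n}$ for some $0\in T$. Since $\Ext^1(\kg_0,R^{\oplus n})=0$, cohomology and base change shows that, after shrinking $T$, the morphism $\kg_0\to R^{\oplus n}$ extends to $T\times X$. Complete the extension to a triangle
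$$\kf\to\kg\to\ko_T\boxtimes R^{\oplus n}.$$
Then $\kf_0\simeq F^{\oplus n}$, and by openness $\kf_t\in\km'$ for $t$ near $0$. The morphism $\kf_t\to\kg_t$ is non-zero, for otherwise $\kf_t$ would be a summand of $R^{\oplus n}[-1]\in\kp'(<\phi'(F))$. This proves the claim.

As $E^{\oplus n}$ is polystable, the closed set $\pi(\km\setminus\kv)$ does not contain $\pi(E^{\oplus n})$. So the closed set $\pi(\kz)$ contains a non-empty open subset of the irreducible space $M$, and hence $\pi(\kz)=M$. The stable object $G$ is the only point in its fibre, so $G\in\kz$.

Thus some $F'\in\km'$ maps non-trivially to $G$, and therefore to a spherical object in $\kp(<\psi)$. Passing to stable factors gives an admissible pair whose second member is spherical. This again contradicts minimality, and Theorem \ref{thm:hom} is proved.\qed

\begin{cor}\label{cor:metric}
On $\Sigma^*$ one has $f_\ks=f$, and hence $d_\ks=d$.
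\end{cor}

\begin{proof}
Let $0\leq r<f(\kp,\kp')$. After possibly exchanging $\sigma$ and $\sigma'$, there is an object $E$ with $\phi'^+(E)>\phi^+(E)+r$ or $\phi'^-(E)>\phi^-(E)+r$. In the first case consider the morphism to $E$ from its first $\sigma'$-stable factor. In the second case consider the morphism from $E$ to its last $\sigma$-stable factor. Either way,
$$\Hom(\kp'(>\psi+r),\kp(<\psi))\neq0$$
for some $\psi$. By Theorem \ref{thm:hom} there is a $\sigma$-stable spherical object $A$ with $\phi(A)<\psi$ and $\phi'^+(A)>\psi+r$. So $f_\ks(\kp,\kp')>r$.
\end{proof}

\end{document}
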